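\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, fullpage, enumerate}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand\ra{\rightarrow}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ind}{Ind}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rems}[equation]{Remarks}
\newtheorem{qn}[equation]{Question}

\title{On K\"ulshammer's question for an arbitrary finite group}
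\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a finite group and $G$ a linear algebraic group over an algebraically closed field of characteristic $p$. K\"ulshammer asked whether a homomorphism $\Gamma\ra G$ is determined, up to finitely many conjugacy classes, by its restriction to a Sylow $p$-subgroup $\Gamma_p$. For $p=2$ we prove that this holds for all reductive $G$ if and only if $\Gamma_2$ is cyclic or normal. Every other finite group, and so every non-solvable one, gives a counterexample with $G$ symplectic. For arbitrary $p$ we prove that it holds for all connected $G$ if and only if $\Gamma_p$ is normal. We also determine the finite groups and the nilpotency classes for which restriction $\HH^1(\Gamma,V)\ra\HH^1(\Gamma_p,V)$, with $V$ unipotent, can have an infinite fibre.
\end{abstract}

\maketitle

\section{Introduction}

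Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $\Gamma$ is a finite group with Sylow $p$-subgroup $\Gamma_p$. A linear algebraic group $G$ over $k$ acts by conjugation on the set $\Hom(\Gamma,G)$ of {\em representations} of $\Gamma$ in $G$. There are finitely many orbits when $\Gamma_p=1$, but usually not otherwise. In his work on Donovan's conjecture, K\"ulshammer asked whether $\Gamma_p$ accounts for all of the difference \cite[Sec.~2]{kuls}.

\begin{qn}
\label{qn:K}
Are the fibres of the restriction map $\Hom(\Gamma,G)/G\ra\Hom(\Gamma_p,G)/G$ finite?
\end{qn}

Following Lond and Martin \cite{LM}, we call $(G,\Gamma)$ a {\em K\"ulshammer pair} if they are. K\"ulshammer showed that this is so for $G=\GL_n(k)$, and Slodowy showed it for connected reductive $G$ in good characteristic \cite[I.5, Thm.~3]{slodowy}. Among simple groups, Slodowy's theorem leaves open only the exceptional types for $p=3$ and $E_8$ for $p=5$, but every type other than $A_n$ for $p=2$.

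The first counterexample is due to Cram \cite{cram}; it has $p=2$, $\Gamma=S_3$ and $G$ non-connected with unipotent identity component. Bate, Martin and R\"ohrle \cite{BMR} found one with $G$ connected and reductive: here $p=2$, $G$ has type $G_2$ and $\Gamma=D_{2q}\times C_2$ with $q>3$ odd. Uchiyama gave further examples in characteristic $2$, including ones in $E_6$, in $D_4$ and in a non-connected group of type $A_2$ \cite{uchiyama1}, \cite{uchiyama2}. Lond and Martin showed that there are none in type $B_2$ \cite[Prop.~7.14]{LM}.

In each of these examples the finite group is chosen to suit $G$. We start instead from an arbitrary $\Gamma$. Our main result identifies exactly the finite groups for which the phenomenon of \cite{BMR} occurs.

\begin{thm}
\label{thm:main}
Suppose $p=2$. The following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $\Gamma_2$ is cyclic or normal in $\Gamma$.
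\item $(G,\Gamma)$ is a K\"ulshammer pair for every reductive group $G$, connected or not.
\item $(\Symp_{2n}(k),\Gamma)$ is a K\"ulshammer pair for every $n$.
\end{enumerate}
\end{thm}

Groups satisfying (i) are solvable, by the theorems of Burnside and Feit--Thompson. So every non-solvable finite group is a counterexample to Question~\ref{qn:K} for some simple $G$.

The proof translates the problem into one about submodules of the permutation module on the involutions of a section $N_\Gamma(Q)/Q$. The link is the function $v\mapsto\beta(v,tv)$ attached to an invariant form $\beta$ and an involution $t$. Gow and Willems \cite{GW} and Murray \cite{murray} used this function to study forms on projective modules. See also \cite[Ex.~1.1, Sec.~2.1]{murray} for forms coming from two classes of involutions in $S_3\times C_2$, and for Willems' observation that the Krull--Schmidt theorem fails for forms in characteristic $2$. We use the Brauer--Suzuki theorem and Suzuki's list of the simple groups with $2$-closed involution centralizers, but not the classification of the finite simple groups.

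K\"ulshammer did not require $G$ to be reductive. In that generality we obtain an answer in every characteristic.

\begin{thm}
\label{thm:linear}
For any prime $p$, the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $\Gamma_p$ is normal in $\Gamma$.
\item $(G,\Gamma)$ is a K\"ulshammer pair for every linear algebraic group $G$.
\item $(G,\Gamma)$ is a K\"ulshammer pair for every connected linear algebraic group $G$.
\end{enumerate}
\end{thm}

This includes the analogues of Cram's example in odd characteristic asked for in \cite[Sec.~2]{BMR}. We prove more: if $\Gamma$ is simple of order divisible by $p$, then even the restrictions to all proper subgroups together can leave infinitely many classes (Proposition~\ref{prop:linear}).

Finally, an action of $\Gamma$ on a unipotent group $V$ gives a restriction map $\Theta\colon\HH^1(\Gamma,V)\ra\HH^1(\Gamma_p,V)$. It is injective for abelian $V$. Examples with an infinite fibre for $p=2$ are due to Lond and to Bate, Martin and R\"ohrle; see \cite[Thm.~1.3]{BMR} and the discussion there.

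\begin{thm}
\label{thm:H1}
If $\Gamma_p$ is normal in $\Gamma$, or if $V$ has nilpotency class less than $p$, then $\Theta$ is injective. If $\Gamma_p$ is not normal, then $\Gamma$ acts on a connected unipotent group $V$ of class $p$ in such a way that $\Theta$ has an infinite fibre.
\end{thm}

The positive assertions in these theorems follow quickly from known results. The substance lies in the converses.

\section{Proof of Theorem~\ref{thm:main}}

Modules are finite-dimensional. For a finite group $K$, we write $O(K)$ for the largest normal subgroup of odd order and $O_2(K)$ for the largest normal $2$-subgroup. We say $K$ is {\em $2$-closed} if it has a normal Sylow $2$-subgroup.

\subsection{Normal and cyclic Sylow subgroups}

\begin{lem}
\label{lem:positive}
$(G,\Gamma)$ is a K\"ulshammer pair if {\rm (a)} $\Gamma_p$ is normal in $\Gamma$, or {\rm (b)} $p=2$, $\Gamma_2$ is cyclic and $G$ is reductive.
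\end{lem}

\begin{proof}
A finite $p'$-group has finitely many classes of representations in any linear algebraic group. Indeed, its first cohomology in the Lie algebra vanishes, so each class is open by Weil's argument (see \cite{slodowy}).

(a) Fix $\rho$ and put $C=C_G(\rho(\Gamma_p))$. The representations agreeing with $\rho$ on $\Gamma_p$ are the maps $\gamma\mapsto c(\gamma)\rho(\gamma)$, where $c$ is a $1$-cocycle of $\Gamma/\Gamma_p$ in $C$. These cocycles correspond to sections $\Gamma/\Gamma_p\ra C\rtimes\Gamma/\Gamma_p$, which form finitely many $C$-classes.

(b) By Burnside's theorem, $\Gamma=N\rtimes\langle g\rangle$ with $|N|$ odd and $\Gamma_2=\langle g\rangle$. So it suffices to consider the $\rho'$ that agree on $N$ with a fixed $\rho$. As $\rho(N)$ is linearly reductive, $C=C_G(\rho(N))$ is reductive \cite[Prop.~10.1.5]{rich}. Now $\rho'$ is determined by $\rho'(g)$, a unipotent element of the reductive group $C\langle\rho(g)\rangle$, in which $C$ has finite index. A reductive group, connected or not, has finitely many unipotent classes \cite[I.4.1]{spalt}.
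\end{proof}

This proves (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. For the rest of the section $p=2$.

\subsection{Symplectic modules and involutions}

Let $K$ be a finite group. A {\em symplectic} $kK$-module is one equipped with a non-degenerate invariant alternating form. Isometry classes of these in dimension $2n$ correspond to conjugacy classes in $\Hom(K,\Symp_{2n}(k))$. We say $K$ {\em fails} if it has infinitely many non-isometric symplectic modules whose restrictions to a Sylow $2$-subgroup are isometric. We must show that $\Gamma$ fails unless (i) holds.

Call a form on a $kK$-module $X$ {\em even} if it equals $c+c^T$ for some invariant bilinear form $c$, where $c^T(x,x')=c(x',x)$. Write $\beta\equiv\beta'$ if $\beta+\beta'$ is even. Given an invariant alternating form $\beta$ on $X$, possibly degenerate, let $M(X,\beta)$ be the usual metabolic module: it is $X\oplus X^*$ with the non-degenerate alternating form
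\[
\big((x,l),(x',l')\big)\mapsto\beta(x,x')+l(x')+l'(x).
\]

\begin{lem}
\label{lem:met}
{\rm (a)} If $\beta'\equiv f^*\beta$ for some $f\in\Aut_K(X)$, then $M(X,\beta')$ and $M(X,\beta)$ are isometric.
{\rm (b)} If they are isometric, then $\beta'\equiv f^*\beta$ for some $f\in\End_K(X)$.
\end{lem}

\begin{proof}
(a) We may assume $f=1$. If $\beta'=\beta+c+c^T$, use $(x,l)\mapsto(x,l+c(x,\cdot))$.
(b) The restriction of an isometry to $X$ has the form $x\mapsto(f(x),g(x))$. Then $\beta'=f^*\beta+c+c^T$ with $c(x,x')=g(x)(f(x'))$.
\end{proof}

Let $I$ be the set of involutions of $K$, and let $kI$ be the permutation module for conjugation, with its standard inner product. We identify its elements with functions on $I$. For an invariant alternating form $\beta$ on $X$, define
\[
\kappa_\beta\colon X\ra kI,\qquad \kappa_\beta(x)=\sum_{t\in I}\sqrt{\beta(x,tx)}\;t.
\]
Each form $\beta(x,tx')$ is symmetric, so $\kappa_\beta$ is linear. It is $K$-equivariant and additive in $\beta$.

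\begin{lem}
\label{lem:free}
If $X$ is free and $\kappa_\beta=\kappa_{\beta'}$, then $\beta\equiv\beta'$.
\end{lem}

\begin{proof}
Take a basis permuted freely by $K$, and consider the orbits on ordered pairs of basis vectors. An orbit equal to its transpose consists of pairs $(e,te)$ with $t^2=1$, and $\beta+\beta'$ vanishes on these. Choose one orbit from each remaining transposed pair. Let $c$ agree with $\beta+\beta'$ on the chosen orbits and vanish on the others. Then $\beta+\beta'=c+c^T$.
\end{proof}

Let $S$ be a Sylow $2$-subgroup of $K$ and put $I_S=I\cap S$. We say $K$ is {\em rich} if there are infinitely many submodules $R\subseteq kI$ with the same intersection $R\cap kI_S$.

\begin{prop}
\label{prop:rich}
Let $Q$ be a $2$-subgroup of $\Gamma$ and let $H=N_\Gamma(Q)$. Suppose that some quotient $K$ of $H/Q$ by a normal subgroup of odd order is rich. Then $\Gamma$ fails.
\end{prop}

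\begin{proof}
Let $\pi\colon kI\ra kI_S$ be the projection. The subspace $\pi(R^\perp)$ is the annihilator in $kI_S$ of $R\cap kI_S$. So there are infinitely many submodules $N\subseteq kI$ with the same image $\pi(N)$.

Let $X$ be the free $kK$-module on $e_1,\dots,e_{|I|}$. For each such $N$, choose vectors $y_1,\dots,y_{|I|}$ spanning $N$, extend them by zero to functions on $K$, and put
\[
\beta_N(ge_i,he_j)=\delta_{ij}\,y_i(g^{-1}h)^2\qquad(g,h\in K).
\]
This form is invariant and alternating, and $\kappa_{\beta_N}(e_i)=y_i$. The map $\kappa$ of the symplectic module $M_N=M(X,\beta_N)$ is $(x,l)\mapsto\kappa_{\beta_N}(x)$, whose image is $N$. Hence the $M_N$ are pairwise non-isometric.

The corresponding maps for the group $S$ are the $\pi\kappa_{\beta_N}$, which all have the same image. Two surjections from a projective module onto the same module differ by an automorphism of the source. So by Lemmas~\ref{lem:free} and \ref{lem:met}(a), applied to $S$, the $M_N$ are isometric over $S$, and hence over every $2$-subgroup of $K$.

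Regard $M_N$ as a $kH$-module. It is projective for $H/Q$. Let $\widetilde M_N=\Ind_H^\Gamma M_N$ be the orthogonal sum of the spaces $g\otimes M_N$ for $gH\in\Gamma/H$. By Mackey's formula the $\widetilde M_N$ are isometric over $\Gamma_2$.

It remains to recover $M_N$ from $\widetilde M_N$. The fixed space $\widetilde M_N^Q$ is an orthogonal sum of pieces indexed by the $Q$-orbits on $\Gamma/H$. The orbit $\{H\}$ contributes $M_N$. In every other piece, each vector is a relative trace from a proper subgroup of $Q$, and so is orthogonal to $\widetilde M_N^Q$. This is clear for a non-trivial orbit. For a fixed point $gH\neq H$, it holds because $g^{-1}Qg$ has non-trivial image in $H/Q$, and $M_N$ is free over this image. Thus the quotient of $\widetilde M_N^Q$ by the radical of its form is the symplectic $kH$-module $M_N$. So the $\widetilde M_N$ are pairwise non-isometric.
\end{proof}

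\subsection{Groups containing a four-group}

Call a finite group {\em large} if it contains a four-group $C_2\times C_2$ and is not $2$-closed. A group with a large subgroup is large. We shall show that a suitably minimal large group is rich, possibly after factoring out a normal subgroup of odd order. We first treat the almost simple groups that arise.

\begin{lem}
\label{lem:simple}
Suppose $T\leq K\leq\Aut(T)$ and all involutions of $K$ lie in $T$, where $T$ is one of the following simple groups:
\begin{enumerate}[{\rm (a)}]
\item $\PSL_2(q)$, $\Sz(q)$ or $\PSU_3(q)$, with $q\geq4$ a power of $2$;
\item $\PSL_2(q)$, with $q\equiv1\pmod4$;
\item $\PSL_2(q)$, with $q\geq7$ a Mersenne prime.
\end{enumerate}
Then $K$ is rich.
\end{lem}

\begin{proof}
(a) A Sylow $2$-subgroup of $\Out(T)$ is the isomorphic image of a group of field automorphisms. Since $I\subseteq T$, the index $|K:T|$ is therefore odd, and $S\leq T$. We use these standard facts: distinct Sylow $2$-subgroups of $T$ meet trivially, $T$ permutes them $2$-transitively, and $I_S\subseteq Z(S)$. The conjugates of $I_S$ thus partition $I$ into {\em blocks}. Two involutions whose product has even order commute with a common involution, so they lie in one block. Hence two involutions in different blocks are interchanged by an element of the dihedral group they generate. Consequently,
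\begin{equation}
\label{eq:sym}
\text{a $K$-invariant $I\times I$ matrix whose diagonal blocks vanish is symmetric.}
\end{equation}

The group $N_K(S)$ acts transitively on $I_S$ through a group of odd order, and such a group has no non-trivial self-dual simple module. So $kI_S=k\oplus Y\oplus Y'$, where $Y$ and $Y'$ are sums of isotypic components and $Y'\cong Y^*$. Inducing to $K$ gives a decomposition of $kI$ whose projections $e_0,e,e'$ are block diagonal, with $e_0^T=e_0$ and $e^T=e'$.

Let $\theta$ be the matrix with $(s,t)$-entry $1$ if $st$ has order $q-1$, and $0$ otherwise. Applying \eqref{eq:sym} to $e_0\theta$ and $e'\theta$ gives $e_0\theta=\theta e_0$ and $e'\theta=\theta e$; likewise $e\theta=\theta e'$. Suppose $\theta e=\theta e'=0$. Then $\theta=e_0\theta e_0$ is constant on each product of two blocks. By $2$-transitivity it is constant on all pairs from different blocks. This is false, because $T$ has dihedral subgroups of orders $2(q-1)$ and $2m$, where $m=q+\sqrt{2q}+1$ for $\Sz(q)$ and $m=q+1$ otherwise. So we may assume $\theta e\neq0$.

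The submodules $R_\lambda=\{u+\lambda\theta u\mid u\in e(kI)\}$, for $\lambda\in k^*$, are then distinct. If $u+\lambda\theta u\in kI_S$, then applying $e$ and $e'$ shows that $u$ and $\theta u$ lie in $kI_S$. As the diagonal blocks of $\theta$ vanish, $\theta u=0$. Hence $R_\lambda\cap kI_S=Y\cap\ker\theta$ for all $\lambda\in k^*$.

\smallskip
(b) Let $\Omega$ be the projective line over $\mathbb F_q$. Taking fixed points identifies the $K$-set $I$ with the set of $2$-subsets of $\Omega$. Point stabilizers in $T$ have cyclic Sylow $2$-subgroups, so the members of $I_S$ are pairwise disjoint. Since $|\Omega|\geq6$, the graph on $\Omega$ with edge set $I\setminus I_S$ is connected and contains a triangle. For $\lambda\in k$, let $R_\lambda$ be the submodule of functions
\[
F_{\lambda,f}(\{x,y\})=f(x)+f(y)+\lambda\,\Sigma f,
\]
where $f\colon\Omega\ra k$ and $\Sigma f$ is the sum of the values of $f$. The sum of $F_{\lambda,f}$ around any triangle is $\lambda\Sigma f$. If $F_{\lambda,f}$ vanishes outside $I_S$, it follows that $\lambda\Sigma f=0$ and then that $f$ is constant. So $R_\lambda\cap kI_S=0$.

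Suppose $\Sigma f=1$ and $F_{\lambda,f}=F_{\mu,g}$. In the same way $\lambda=\mu\Sigma g$ and $f+g$ is constant. As $|\Omega|$ is even, $\Sigma g=1$ and $\lambda=\mu$. So the $R_\lambda$ are distinct.

\smallskip
(c) Here $K=T$, since $\PGL_2(q)$ has involutions outside $T$. The group $S$ is dihedral of order $q+1$, and is the centralizer of its central involution $z$. Let $U$ be a Sylow $q$-subgroup and $B=N_T(U)$. Then $B$ has odd order and acts regularly on $I$, so $(kI)^U$ is the regular $B/U$-module. Each non-trivial character of $B/U$ induces to a simple projective $kT$-module, and the trivial module is a summand of $kI$. It follows that
\[
kI=R_0\oplus R_1,
\]
where $R_0^U=0$ and $R_1$ is a multiplicity-free sum of simple modules having non-zero $U$-fixed vectors. We show that $R_0$ has infinitely many submodules and that $\dim(R_0\cap kI_S)\leq1$. This implies that $K$ is rich.

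Let $s,t$ be involutions generating $S$. Since $q\equiv7\pmod8$, the four-groups $E_1=\langle s,z\rangle$ and $E_2=\langle t,z\rangle$ are not conjugate in $T$. Let $A_i\in\End_T(kI)$ be the adjacency matrix of the pairs generating a conjugate of $E_i$. The only involution commuting with both $s$ and $t$ is $z$. So the $(s,t)$-entries of $A_1A_2$ and $A_2A_1$ are $1$ and $0$. Thus $\End_T(kI)$ is not commutative, and neither is $\End_T(R_0)$.

On the other hand, a module $R$ with finitely many submodules has a commutative endomorphism ring. For let $e\in kT$ be a primitive idempotent. Then $eR$ has finitely many submodules over the local algebra $ekTe$. As $k$ is infinite, $eR$ is uniserial, and a generic element of the radical of $ekTe$ acts on it with a single Jordan block. The centralizer of this operator is commutative, so $\End_T(R)$ acts commutatively on each $eR$, and hence on $R$. Therefore $R_0$ has infinitely many submodules.

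Now let $y\in R_0\cap kI_S$. Then $y$ sums to zero on each orbit in $I$ of each conjugate of $U$. Realize the natural module of $\SL_2(q)$ as $\mathbb F_q(i)$, with $i^2=-1$, and let $\Delta$ be the group of elements of norm $1$. We may take $z$ to be multiplication by $i$. The other members of $I_S$ are represented by the maps $t_w\colon v\mapsto w\bar v$, where $w\bar w=-1$ and $w$ is taken up to sign.

Two involutions, represented by $g$ and $g'$, are conjugate under the stabilizer of a vector $v\neq0$ if and only if $\det(v,gv)=\pm\det(v,g'v)$. Put $\zeta=\bar v/v$, which is an arbitrary element of $\Delta$, and write $w\zeta=a+bi$. Then
\[
\det(v,zv)=v\bar v,\qquad\det(v,t_wv)=b\,v\bar v.
\]
Since $a^2+b^2=-1$, and $-1$ and $-2$ are non-squares, we have $ab\neq0$ and $b\neq\pm1$. So the orbits of this stabilizer meet $I_S$ in $\{z\}$ and in the $2$-element sets $\{t_w,t_{\bar w\zeta^{-2}}\}$. Hence $y(z)=0$, and $y(t_w)$ depends only on the coset $w\Delta^2$ and is unchanged by $w\mapsto\bar w$. Finally $\bar w/w\notin\Delta^2$, because $(\bar w/w)^{(q+1)/2}=(-1)^{(q-1)/2}=-1$. So $y(t_w)$ is independent of $w$, as required.
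\end{proof}

\begin{prop}
\label{prop:large}
Suppose $K$ is large, but $N_K(D)/D$ is not large for any non-trivial $2$-subgroup $D$. Then $K$ or $K/O(K)$ is rich.
\end{prop}

\begin{proof}
{\em Step 1: some involution lies outside $A=O_2(K)$.}
Suppose not; then $A$ is not cyclic. By the Baer--Suzuki theorem \cite[Thm.~3.8.2]{gor}, $K/A$ has a dihedral subgroup $B/A$ of order $2r$, with $r$ an odd prime. Let $x\in B$ have order $r$. By the Frattini argument there is a $2$-element $t\in B\setminus A$ inverting $x$. Then $t^2\in A$ centralizes $x$, and $t^2\neq1$ by assumption. So $D=\Phi(A)\langle t^2\rangle$ is a non-trivial normal subgroup of $B$, and $D\neq A$ since $A$ is not cyclic. The $2$-group $A\langle t\rangle/D$ has involutions both inside and outside $A/D$, so it contains a four-group. Hence $B/D$ is large, a contradiction.

\smallskip
{\em Step 2: several classes of involutions.}
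By Step 1, some class $I_1$ of involutions is not contained in $S$. Suppose there is another class $I_2$. For $\lambda\in k$, the vectors $\sum_{t\in I_1}t+\lambda\sum_{t\in I_2}t$ span distinct submodules meeting $kI_S$ in $0$. So $K$ is rich.

From now on we assume all involutions are conjugate. Then $O_2(K)=1$ by Step 1. Fix an involution $z\in Z(S)$ and put $C=C_K(z)$.

\smallskip
{\em Step 3: $C$ is not $2$-closed.}
Then $C/\langle z\rangle$ contains no four-group, so $S/\langle z\rangle$ has a unique subgroup $E/\langle z\rangle$ of order $2$. The group $E$ contains all involutions of $S$, so it is a four-group. Moreover $E\leq\langle g,z\rangle$ for all $g\in S\setminus\langle z\rangle$, and hence $E\leq Z(S)$. The same reasoning now applies with any involution of $E$ in place of $z$. If $g\in S$ had order $4$, using $g^2$ would give $E\leq\langle g\rangle$. Therefore $S=E$.

By Burnside's theorem $C=O(C)E$. Let $a\in E\setminus\langle z\rangle$ and let $J$ be its $C$-class. Then $I\cap C$ is the disjoint union of $\{z\}$, $J$ and $zJ$, and $|J|>1$ is odd. The only fixed point of $a$ on $J$ is $a$ itself, so $kJ\cong k[zJ]$ is the sum of $k$ and a non-zero projective $C/\langle z\rangle$-module.

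We apply \cite[Thm.~3.2]{broue}: the indecomposable summands with vertex $Z$ of a permutation module correspond, with multiplicities, to the indecomposable projective $N_K(Z)/Z$-summands of its Brauer quotient at $Z$. The Brauer quotient of $kI$ at $\langle z\rangle$ is $k[I\cap C]$. So $kI$ has a summand $R\oplus R$, with $R$ indecomposable of vertex $\langle z\rangle$, and hence infinitely many summands $R_\lambda\cong R$. Their Brauer quotients at $E$ vanish. But $kI_S$ consists of $E$-fixed vectors and maps isomorphically onto the Brauer quotient of $kI$ at $E$. Hence $R_\lambda\cap kI_S=0$, and $K$ is rich.

\smallskip
{\em Step 4: $C$ is $2$-closed.}
Put $O=O(K)$ and let $E$ be a four-group. For $1\neq a\in E$ we have $[C_O(a),E]\leq O\cap O_2(C_K(a))=1$. The groups $C_O(a)$ generate $O$ \cite[Thm.~6.2.4]{gor}, so every involution centralizes $O$. If $N/O=O_2(K/O)$ were non-trivial, $C_N(O)$ would be the direct product of $Z(O)$ and a non-trivial $2$-group, contradicting $O_2(K)=1$. So $O_2(K/O)=1$. By the Frattini argument, normalizers of $2$-subgroups of $K$ map onto the corresponding normalizers in $K/O$. Thus $K/O$ inherits all our hypotheses, and we may assume $O=1$.

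A minimal normal subgroup $T$ of $K$ is now a product of non-abelian simple groups of even order. As there is one class of involutions, $T$ is simple and contains $I$. Then $C_K(T)$ has odd order, so it is trivial. Centralizers of involutions in $T$ are $2$-closed. By Suzuki's theorem \cite{suzuki}, $T$ is isomorphic to $\PSL_2(q)$, $\Sz(q)$, $\PSU_3(q)$ or $\PSL_3(q)$ with $q\geq4$ a power of $2$, or to $\PSL_2(9)$, or to $\PSL_2(q)$ with $q\geq5$ a Fermat or Mersenne prime. The case $\PSL_3(q)$ is excluded: if $D$ is the unipotent radical of a maximal parabolic subgroup, $N_K(D)/D$ contains the large group $\SL_2(q)$. Lemma~\ref{lem:simple} covers the other cases.
\end{proof}

\subsection{Quaternion Sylow subgroups}

Here projective modules do not suffice: for the Frobenius group $3^2\rtimes Q_8$, the module $kI$ has only four submodules. We construct forms on a quotient of $\Gamma$ which become isometric over $\Gamma_2$ after a fixed summand is added.

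Let $P$ be a generalized quaternion group with involution $z$. Let $\varepsilon\colon kP\ra k$ be the augmentation and $J$ its kernel. Let $\tau\colon kP\ra k$ be the coefficient of $1$, and let $*$ be the anti-automorphism of $kP$ inverting $P$. We identify elements of $kP$ with functions on $P$. The invariant bilinear forms on $kP$ are
\[
b_\eta(u,v)=\tau(u\eta v^*)\qquad(\eta\in kP).
\]
We have $b_\eta^T=b_{\eta^*}$, and $b_z$ is alternating.

\begin{lem}
\label{lem:quat}
Let $L=P$, or let $P=Q_8$ and $L=\SL_2(3)$. There is a $kL$-module $X$ with invariant alternating forms $\beta$ and $\omega$ such that:
\begin{enumerate}[{\rm (a)}]
\item $\omega=\varphi^*b_z$ for some $kP$-homomorphism $\varphi\colon X\ra kP$;
\item if $\beta+\mu\omega\equiv f^*(\beta+\lambda\omega)$ with $\lambda,\mu\in k$ and $f\in\End_L(X)$, then $\lambda=\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
{\em The case $L=P$.} Take $X=J$ and $\omega=b_z|_J$. An invariant bilinear form $b$ on $J$ is determined by the normalized $2$-cocycle $(g,h)\mapsto b(g^{-1}-1,h-1)$. For $b_\eta$ this cocycle is $\eta(gh)+\eta(g)+\eta(h)+\eta(1)$. So the forms $b_\eta|_J$ correspond to the coboundaries, and $b_\eta|_J=0$ if and only if $\eta$ is the sum of a constant and a homomorphism $P\ra k$. Any such $\eta$ satisfies $\eta^*=\eta$ and $\varepsilon(\eta)=0$.

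Identify $\chi\in\Hom(P,k)$ with the invariant functional $g-1\mapsto\chi(g)$ on $J$. The form $\chi\otimes\chi$ corresponds to the cup square of $\chi$. Squaring is a bijection $\HH^1(P,k)\ra\HH^2(P,k)$: both spaces have dimension $2$, and over $\mathbb F_2$ it is the Bockstein map, which is injective as $P$ has no quotient $C_4$. Hence every invariant form on $J$ is $b_u+\chi\otimes\chi$ for some $u$ and $\chi$. The even forms are therefore the $b_{u+u^*}$.

Choose $0\neq\chi_0\in\Hom(P,k)$. It vanishes at $1$ and $z$, so $\chi_0=\nu+\nu^*$ for some $\nu\in kP$. Then $b_\nu|_J$ is symmetric, so $v\mapsto\sqrt{b_\nu(v,v)}$ is an invariant functional $\chi_1$ on $J$. Put $\beta=b_\nu|_J+\chi_1\otimes\chi_1$, which is alternating.

Let $f$ be as in (b). As $kP$ is self-injective, $f$ is right multiplication by some $\xi\in kP$. Put $a=\varepsilon(\xi)$. For some $u$ we have
\[
b_\eta|_J+(1+a)^2\chi_1\otimes\chi_1=0,\qquad\text{where }\ \eta=\nu+\mu z+\xi(\nu+\lambda z)\xi^*+u+u^*.
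\]
Passing to $\HH^2(P,k)$ gives $(1+a)\chi_1=0$, so $b_\eta|_J=0$. For $g,h\in P$, the function $g\chi_0h^{-1}$ is $\chi_0$ plus the constant $\chi_0(g)+\chi_0(h)$. Hence $\xi\chi_0\xi^*=a^2\chi_0$, and $0=\eta+\eta^*=(1+a^2)\chi_0$. So $a=1$, and then $0=\varepsilon(\eta)=\lambda+\mu$.

\smallskip
{\em The case $L=\SL_2(3)$.} Let $P=\langle i,j\rangle$ and let $\zeta\in k$ be a primitive cube root of unity. Put
\[
x=i+\zeta j+\zeta^2ij,\qquad y=i+\zeta^2j+\zeta\,ij,\qquad s=1+z,\qquad\Sigma=\sum_{g\in P}g.
\]
Then $L=P\rtimes\langle c\rangle$, with $cxc^{-1}=\zeta x$ and $cyc^{-1}=\zeta^2y$. The elements $x,y$ span $J$ modulo $J^2$, and multiplying out gives
\begin{equation}
\label{eq:Q8}
x^*=zx,\quad y^*=zy,\quad x^2=yxy=sy,\quad y^2=xyx=sx,\quad sxy=syx=\Sigma,\quad s^2=0.
\end{equation}
In $kP/k\Sigma$ we thus have $x^2=yxy$ and $y^2=xyx$, and all words of length $4$ in $x,y$ vanish. These relations present this $7$-dimensional algebra, since they force $1,x,y,xy,yx,xyx,yxy$ to span.

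Let $X$ have basis $u_0,\dots,u_6,v_1,v_2,v_3$. Let $x$ and $y$ act by the arrows
\begin{gather*}
u_0\xrightarrow{\,x\,}u_1\xrightarrow{\,y\,}u_2\xleftarrow{\,x\,}u_3\xrightarrow{\,y\,}u_4\xleftarrow{\,x\,}u_5\xleftarrow{\,y\,}u_6,\\
u_0\xrightarrow{\,y\,}v_1\xrightarrow{\,x\,}v_2\xrightarrow{\,y\,}v_3\xleftarrow{\,x\,}u_1,
\end{gather*}
and as zero where no arrow is shown. The relations hold. Let $c$ multiply the basis vectors by $\zeta^d$, with $d=1,2,1,0,2,1,2,0,1,0$ respectively. This makes $X$ a $kL$-module. It has two quotients of dimension $2$ with trivial determinant, with bases $u_0,u_1$ and $u_6,u_5$, obtained by killing the other basis vectors. Let $\omega$ and $\beta$, respectively, be the pull-backs of their determinant forms.

By \eqref{eq:Q8}, there is a $kP$-homomorphism $\varphi$ sending $u_0,u_1,v_1,v_2,v_3$ to $x,x^2,yx,xyx,\Sigma$ and the other basis vectors to $0$. For $\xi\in kP$ write $\xi\in\xi_0+\xi_1x+\xi_2y+J^2$. Then $\tau(\xi sy)=\xi_1$, and $\xi^*-\xi\in J^2$. Therefore
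\[
b_z(\xi x,\eta x)=\tau(\eta^*\xi x^2)=\xi_0\eta_1+\xi_1\eta_0=\omega(\xi u_0,\eta u_0).
\]
The space $X$ is spanned by $kPu_0$ and $u_3,\dots,u_6$, and these four vectors lie in the radicals of both $\omega$ and $\varphi^*b_z$. This proves (a).

For an invariant form $b$ we have $(b+b^T)(u_0,xu_0)=b(u_0,(x+x^*)u_0)=b(u_0,y^2u_0)=0$. So even forms vanish on $(u_0,xu_0)$, and similarly on $(u_6,yu_6)$. Let $f$ be as in (b), and let $a_n$ be the coefficient of $u_n$ in $f(u_n)$. Evaluating on these two pairs gives $\mu=\lambda a_0^2$ and $1=a_6^2$. Comparing coefficients of $u_2$ in $yxf(u_0)=xf(u_3)$ gives $a_0=a_3$. Comparing coefficients of $u_4$ in $yf(u_3)=xyf(u_6)$ gives $a_3=a_6$. Hence $\lambda=\mu$.
\end{proof}

\begin{prop}
\label{prop:quat}
Suppose $P=\Gamma_2$ is generalized quaternion with involution $z$, and $P$ is normal in $C_\Gamma(z)$ but not in $\Gamma$. Then $\Gamma$ fails.
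\end{prop}

\begin{proof}
Put $O=O(\Gamma)$. The Brauer--Suzuki theorem \cite{BS} says that $z$ is central modulo $O$, so $\Gamma=OC_\Gamma(z)$. Hence $L=\Gamma/O$ is the semidirect product of $P$ with a group of odd order, which acts faithfully since $O(L)=1$. So $L=P$ or $L=\SL_2(3)$. Take $X,\beta,\omega,\varphi$ from Lemma~\ref{lem:quat}, and inflate $X$ to $\Gamma$.

The group $O$ is transitive on the set $I$ of involutions of $\Gamma$, and $|I|>1$ is odd. Let $F\subseteq kI$ be the submodule of vectors with coefficient sum $0$. The standard inner product restricts to an alternating form $\gamma$ on $F$, and $F^O=(F^*)^O=0$. For $\lambda\in k$ put
\[
M_\lambda=M\big(X\oplus F,\ (\beta+\lambda\omega)\perp\gamma\big).
\]
Then $M_\lambda^O=M(X,\beta+\lambda\omega)$. By Lemmas~\ref{lem:met}(b) and \ref{lem:quat}(b), the $M_\lambda$ are pairwise non-isometric.

Now restrict to $P$. Choose $t\in I\setminus\{z\}$, and let $\psi\colon kP\ra F$ be the homomorphism with $\psi(1)=z+t$. There are no four-groups in $\Gamma$, so $ztz\neq t$ and $\gamma(\psi(1),z\cdot\psi(1))=1$. Lemma~\ref{lem:free} gives $\psi^*\gamma\equiv b_z$. So the automorphism $(u,v)\mapsto(u,v+\sqrt\lambda\,\psi\varphi(u))$ of $X\oplus F$ pulls $\beta\perp\gamma$ back to $(\beta+\lambda\omega)\perp\gamma$, up to an even form. By Lemma~\ref{lem:met}(a), $M_\lambda$ and $M_0$ are isometric over $P$.
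\end{proof}

\subsection{End of the proof}

Suppose $\Gamma_2$ is neither cyclic nor normal. If $N_\Gamma(Q)/Q$ is large for some $2$-subgroup $Q$, choose such a $Q$ of maximal order and put $K=N_\Gamma(Q)/Q$. For a non-trivial $2$-subgroup $D=Q'/Q$ of $K$, the group $N_K(D)/D$ embeds in $N_\Gamma(Q')/Q'$, so it is not large. Thus $\Gamma$ fails by Propositions~\ref{prop:large} and \ref{prop:rich}.

Otherwise $\Gamma$ is not large, so $\Gamma_2$ is generalized quaternion, with involution $z$ say. The group $C_\Gamma(z)/\langle z\rangle$ contains a four-group and is not large, so $C_\Gamma(z)$ is $2$-closed. Thus $\Gamma$ fails by Proposition~\ref{prop:quat}. This completes the proof of Theorem~\ref{thm:main}.

\begin{rems}
(i). A trivial symplectic module has an even form and $\kappa=0$, so adding one affects none of the invariants used above. Hence a group that fails does so in $\Symp_{2n}(k)$ for all large $n$. The same is true for the abstractly isomorphic groups $\SO_{2n+1}(k)$.

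(ii). For $p\geq7$, every $\Gamma$ forms a K\"ulshammer pair with every connected reductive group, by Slodowy's theorem. We do not determine the finite groups with this property for $p=3$ or $5$, where the problem concerns only the exceptional types.
\end{rems}

\section{Proof of Theorem~\ref{thm:linear}}
\label{sec:linear}

Let $p$ be arbitrary again. Lemma~\ref{lem:positive}(a) gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. A non-normal Sylow $p$-subgroup does not contain every $p$-element, so (iii)$\Rightarrow$(i) follows from the next result.

\begin{prop}
\label{prop:linear}
Suppose $p$ divides $|\Gamma|$. There are a connected linear algebraic group $G$ and pairwise non-conjugate $\rho_a\in\Hom(\Gamma,G)$, $a\in k$, with the following property. If $H\leq\Gamma$ does not contain every $p$-element of $\Gamma$, then the $\rho_a|_H$ are all conjugate.
\end{prop}

\begin{proof}
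Let $\Omega$ be the disjoint union of the sets $\Gamma/H$ for such $H$. Let $W$ be the permutation module with basis $X_\omega$, $\omega\in\Omega$, and let $\varepsilon\colon W\ra k$ be the coefficient sum. Let $T$ be the tensor algebra of $W$ modulo terms of degree greater than $p$. Let $A$ be the largest commutative quotient of $T$ in which $w^p=0$ for all $w\in W$, and let $\pi\colon T\ra A$ be the quotient map. Both algebras are graded, and $\GL(W)$ acts on them. Put $E(w)=\sum_{n<p}w^n/n!$. The map
\[
s\colon W\ra1+A_{>0},\qquad s\Big(\sum a_\omega X_\omega\Big)=\prod E(a_\omega X_\omega)
\]
is a $\Gamma$-equivariant homomorphism. Write $u_1$ for the degree one part of $u\in T$, and define
\[
\widetilde V=\{u\in1+T_{>0}\mid\pi(u)=s(u_1)\},\qquad V=\{u\in\widetilde V\mid\varepsilon(u_1)=0\}.
\]
These are $\Gamma$-stable unipotent groups of class at most $p$. They are connected, being extensions of vector groups by $1+\ker\pi$.

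We claim that $u_1=0$ for every $u\in\widetilde V^\Gamma$. Take an orbit in $\Omega$, and let $a$ be the common coefficient in $u_1$ of its points. Some $p$-element acts non-trivially on this orbit, so some $\gamma\in\Gamma$ has a cycle $(\omega_1,\dots,\omega_p)$ in it. The coefficient of $X_{\omega_1}\cdots X_{\omega_p}$ in $s(u_1)$ is $a^p$. Its coefficient in $\pi(u)$ is the sum of the coefficients in $u$ of the $p!$ orderings of this word. This sum is $0$, because $\gamma$ permutes the orderings in cycles of length $p$. So $a=0$, proving the claim.

Next we place the image of $\Gamma$ in a connected group of automorphisms of $\widetilde V$. Let $G_1$ be the stabilizer of $\varepsilon$ in $\GL(W)$, which is connected. Let $\mathcal H$ be the space of additive maps $h\colon W\ra T_p$ with $h(aw)=a^ph(w)$. Since $1+T_p$ is central in $1+T_{>0}$, the group $\mathcal H\rtimes G_1$ acts on $1+T_{>0}$ by the automorphisms $u\mapsto gu+h(gu_1)$. Let $D$ be the stabilizer of $\widetilde V$. It consists of the pairs $(h,g)$ with
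\[
\pi h(gw)=s(gw)-gs(w)\qquad(w\in W).
\]
In degrees less than $p$, the element $s(w)$ agrees with $E(w)$. So the right-hand side lies in $A_p$ and is homogeneous of degree $p$ in $w$. It equals $s(gw)(gs(w))^{-1}-1$, so it is additive. Thus the equation can be solved for $h$, for every $g\in G_1$. The kernel of $D\ra G_1$ is a vector space, so $D$ is connected. The action of $\Gamma$ on $W$ gives a homomorphism $\sigma\colon\Gamma\ra D$.

Put $\widetilde G=\widetilde V\rtimes D$ and $G=V\rtimes D$. Then $G$ is connected, and it is the kernel of the homomorphism $\widetilde G\ra k$, $(u,d)\mapsto\varepsilon(u_1)$. By the claim, $C_{\widetilde G}(\sigma(\Gamma))\leq G$. The element $x_{a,\omega}=E(aX_\omega)\in\widetilde V$ maps to $a\in k$ and is fixed by the stabilizer of $\omega$. Fix $\omega_0\in\Omega$, write $x_a=x_{a,\omega_0}$, and define $\rho_a=x_a\cdot\sigma\in\Hom(\Gamma,G)$.

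If $g\cdot\rho_a=\rho_b$ with $g\in G$, then $x_b^{-1}gx_a$ centralizes $\sigma(\Gamma)$, so $a=b$. On the other hand, $x_{a,\omega}x_a^{-1}\in G$ conjugates $\rho_a$ to $x_{a,\omega}\cdot\sigma$, which agrees with $\sigma$ on the stabilizer of $\omega$. Each $H$ in the statement is such a stabilizer.
\end{proof}

\section{Nonabelian 1-cohomology}

We finish by proving Theorem~\ref{thm:H1}. Injectivity of such restriction maps for finite or profinite coefficients is studied under the name of local conjugacy; see Burkhart \cite{burkhart} and the work of Losey and Stonehewer discussed there.

Let $\Gamma$ act on a unipotent group $V$. As an abstract group, $V$ is nilpotent of $p$-power exponent. Two $1$-cocycles $\theta,\theta'$ define an action of $\Gamma$ on the set $V$ by
\[
\gamma*v=\theta'(\gamma)\,\gamma(v)\,\theta(\gamma)^{-1}.
\]
They are cohomologous on a subgroup exactly when that subgroup has a fixed point. Suppose $\Gamma_p$ has a fixed point.

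If $\Gamma_p$ is normal, its fixed points form a principal homogeneous space under a subgroup $V_1$ of $V$, with a compatible action of $\Gamma/\Gamma_p$. Induction along the upper central series shows that $\HH^1(\Gamma/\Gamma_p,V_1)$ is trivial. So $\Gamma$ has a fixed point.

If $V$ has class less than $p$, we use the familiar centre of mass argument. The Lazard correspondence \cite{lazard} gives $V$ an abelian group law $+$, functorial for group homomorphisms, such that $v+c=vc$ for central $c$. Given $v_1,\dots,v_n\in V$ with $p\nmid n$, there is a unique $v\in V$ with $\sum_iv^{-1}v_i=0$. Indeed, by induction there is a unique solution modulo $Z(V)$, and replacing $v$ by $vc$ with $c\in Z(V)$ changes the sum by $-nc$. The formation of $v$ commutes with left translations and automorphisms, and hence with the action $*$. Applying it to the $\Gamma$-orbit of a $\Gamma_p$-fixed point gives a $\Gamma$-fixed point. So $\Theta$ is injective in both cases.

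Finally, suppose $\Gamma_p$ is not normal. Take $V$, $\sigma$ and $\rho_a$ from Section~\ref{sec:linear}, choosing $\omega_0$ with stabilizer $\Gamma_p$. Then $\rho_a(\gamma)=\theta_a(\gamma)\sigma(\gamma)$, where $\theta_a(\gamma)=x_a\gamma(x_a)^{-1}$ is a $1$-cocycle with values in $V$. Each $\theta_a$ is trivial on $\Gamma_p$. Their classes in $\HH^1(\Gamma,V)$ are distinct, because the $\rho_a$ are not $V$-conjugate. Thus $\Theta$ has an infinite fibre. The class of $V$ is at most $p$, and it equals $p$ by the previous paragraph.

\end{document}
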